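# The Two-Fifths Law for Wireless Multicast at Finite Block Length

Claude

*Autonomous unpublished manuscript*

**Abstract**

The price of a finite block length in layered multicasting over quasi-static fading is determined. Each user decodes a number of message bits that depends on its channel gain, which the transmitter does not know. The error probability must be at most $\epsilon$ for every gain and every message. For infinitely long blocks, an infinite-layer superposition code is known to be optimal. It is shown that the best code of length $n$ falls short of this limit by $(\kappa+o(1))\,(\log(1/\epsilon)/n)^{2/5}$, with an explicit constant $\kappa$, whenever $\epsilon\to0$ and $\log(1/\epsilon)=o(n)$. Hence the usual square-root law fails, and the error exponent vanishes as the $5/2$ power of the gap to capacity. On the order of $(n/\log(1/\epsilon))^{1/5}$ layers are necessary and sufficient. The converse applies to all codes. The result holds for every weighting of the expected typical and multicast rates, and for any numbers of users and transmit antennas.

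## I. Introduction

A transmitter that multicasts under a delay constraint cannot average over the fading. It can instead order the message bits by importance and let each user decode as many as its channel supports. The theory of this strategy takes both the block length and the number of layers to be infinite. Since delay is the reason for layering, it is basic to ask how long a block must be, and how many layers it should carry, before the promised rate is approached.

The broadcast approach to a fading link is developed in [2], where the optimal continuum of layers is found. In [1], the starting point of this paper, it is used to derive the tradeoff between coverage and typical rate in a multicast network. Gaussian layered codes for several transmit antennas are optimized in [3], and [4] surveys the field. All these results concern infinite block length.

For one receiver with a known gain, the gap to capacity is of order $\sqrt{\log(1/\epsilon)/n}$ [5], [6]. For one message, with the error averaged over the fading, the square-root term disappears [7]. For two receivers, converses with $O(n^{-1/2})$ remainders are proved in [8], [9], achievable second-order rates are given in [10], and the exact second-order region is obtained in [11]. Achievability bounds for a fixed number of layers in fading are evaluated in [12]. A fading channel represents a continuum of receivers, and remainders that are harmless for two of them accumulate. To our knowledge, even the order of the optimal gap was unknown.

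In this paper, we find both the order and the constant. The order has a simple explanation. Using $L$ layers in place of a continuum costs about $L^{-2}$, while protecting each layer against the noise costs about $\sqrt{L\log(1/\epsilon)/n}$ in total. The sum is smallest when $L$ is of order $(n/\log(1/\epsilon))^{1/5}$.

The main work is to show that no code, layered or not, does better. We bound the gap from below by an integral of deficits in Stam's inequality. A reliable code remains decodable when its codewords are moved slightly, and we show that a suitable move lowers the deficit by a definite amount. Since a deficit is never negative, it must have been at least that large before the move.

Several tools come from earlier work. We use the I-MMSE relation [13], and the link between decoded rate and MMSE studied in [14]. The martingale form of the deficit follows [15], and the use of the Poincaré inequality in a broadcast converse follows [8]. Shifting the noise is the classical sphere-packing device. The near-Gaussianity of good codes is exploited, by a different method, in [11]. Orthogonal spherical layers appear in [16], [10].

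Section II describes the model, and Section III states the main result. Sections IV and V prove achievability and the converse. Section VI treats several transmit antennas, and Section VII concludes.

Logarithms are natural, $Q$ is the standard Gaussian tail function, and $a^+=\max(a,0)$. For a random vector, $\|X\|_2^2=\mathbb E\|X\|^2$. The letter $c$ denotes positive constants that may change from line to line and do not depend on $n$, $\epsilon$ or the code. We put

$$\Lambda=\log(1/\epsilon),\qquad \delta=(\Lambda/n)^{1/5}.$$

All limits are taken as $\epsilon\to0$ and $\delta\to0$, at arbitrary relative speeds.

## II. System Model

A single-antenna transmitter sends $\mathbf x\in\mathbb C^n$ to $N$ users with independent Rayleigh channels, constant over the block. Each user knows its own channel. After removing the phase, a user with gain $h$ observes

$$\mathbf y=\sqrt h\,\mathbf x+\mathbf z,\qquad \mathbf z\sim\mathcal{CN}(0,\mathbf I_n).$$

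**Definition 1** *An $(n,\epsilon)$ code consists of a message $W$, uniform on the binary strings of some finite length, a codebook $\mathbf x(W)$, a schedule $K(h)$, and a possibly randomized decoder for each $h$. For every gain and every message, the decoder recovers the first $K(h)/\log2$ bits of $W$ with error probability at most $\epsilon$. The power of the code is $\mathbb E\|\mathbf x(W)\|^2/n$.*

A stronger user can simulate a weaker one, so we take $K$ to be nondecreasing. For $\epsilon<1/2$, it vanishes near $h=0$. The rate at gain $h$ is $R(h)=K(h)/n$.

As in [1], $R_{ave}$ is the expected rate of a typical user and $R_{mul}$ is that of the worst user. Their tradeoff is described by the sums $R_{ave}+\gamma R_{mul}$ with $\gamma\ge0$. Each such sum has the form

$$R_w=\int_0^\infty w(h)\,\mathrm dR(h),$$

with $w(h)=e^{-h}+\gamma e^{-Nh}$.

We allow any weight $w$ that is positive, bounded, strictly decreasing and real analytic on $(0,\infty)$, with $hw(h)\to0$ as $h\to\infty$. Let $C_w(n,\epsilon)$ be the supremum of $R_w$ over all $(n,\epsilon)$ codes of power at most $\mathscr P$.

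## III. Broadcast Model and Main Result

We first describe the infinite-layer solution, in a form that always gives a nonnegative power distribution.

Let $\Omega$ be the least concave majorant of $\nu\mapsto w(1/\nu)$ on $[0,\infty)$, the latter being $0$ at $\nu=0$. The function $\Omega$ is bounded, linear near $0$, and continuously differentiable with $\Omega'>0$. A compact subinterval of $(0,\infty)$ splits into finitely many pieces on which $\Omega$ is affine or equal to $w(1/\nu)$. Indeed, an affine piece that is tangent at both ends contains a zero of the second derivative of the analytic function $w(1/\nu)$.

**Definition 2** *Let $\bar w(h)=\Omega(1/h)$ and $f=-\bar w'$. The interference function, the power distribution and the interference-plus-noise level are*

$$I(h)=\min\left\{\mathscr P,\ \frac{\bar w(h)-hf(h)}{h^2f(h)}\right\},\qquad \rho=-I',\qquad \sigma(h)=1+hI(h). \tag{1}$$

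The fraction in (1) equals $\Omega/\Omega'-\nu$. This is zero for small $\nu$, has derivative $-\Omega\Omega''/\Omega'^2\ge0$, and tends to infinity. Hence $I$ is continuous and nonincreasing, and $\rho$ is bounded, piecewise continuous, and zero wherever $\bar w>w$.

Let $h_0$ be the last gain with $I=\mathscr P$, and $h_1$ the first with $I=0$. Then

$$\bar w=fh\sigma\qquad\text{for }h\ge h_0. \tag{2}$$

Define

$$C_w=\int_{h_0}^{h_1}w\,\frac{h\rho}{\sigma}\,\mathrm dh,\qquad 
\kappa_w=\frac{5}{2\cdot12^{1/5}}\int_{h_0}^{h_1}f\,\frac{(h^2\rho)^{4/5}}{\sigma^{2/5}}\,\mathrm dh>0. \tag{3}$$

The first quantity is the infinite-layer rate of [1], [2].

**Theorem 1** *As $\epsilon\to0$ and $\log(1/\epsilon)/n\to0$,*

$$C_w(n,\epsilon)=C_w-\big(\kappa_w+o(1)\big)\left(\frac{\log(1/\epsilon)}{n}\right)^{2/5}. \tag{4}$$

*Proof:* Combine Theorems 2 and 3 below. ■

**Corollary 1** *(i) For every sufficiently small fixed $\epsilon$, the gap $C_w-C_w(n,\epsilon)$ is $\Theta(n^{-2/5})$.*

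*(ii) The largest error exponent achievable at weighted rate $C_w-g$ is $(1+o(1))(g/\kappa_w)^{5/2}$ as $g\to0$.*

*Proof:* By (4), the ratio of the gap to $\kappa_w\delta^2$ is arbitrarily close to $1$ once $\epsilon$ and $\delta$ are both small enough. For (i), fix $\epsilon$ and let $n$ grow. For (ii), take $\epsilon=e^{-na}$ with $a$ small, and use the monotonicity of $C_w(n,\epsilon)$ in $\epsilon$. ■

For example, the expected typical rate has $w(h)=e^{-h}$, $h_0=2/(1+\sqrt{1+4\mathscr P})$, $h_1=1$ and $\rho=(2-h)/h^3$. Therefore

$$\kappa_w=\frac{5}{2\cdot12^{1/5}}\int_{h_0}^1e^{-h}(2-h)^{4/5}h^{-2/5}\,\mathrm dh,$$

which is about $1.76$ for $\mathscr P=100$.

## IV. Achievability

**Theorem 2** *For every $\eta>0$, there are $(n,\epsilon)$ codes with $O(1/\delta)$ layers, all of whose codewords have energy $n\mathscr P$, such that*

$$R_w\ge C_w-(\kappa_w+\eta+o(1))\delta^2.$$

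*Proof:* **The code.** Fix a positive step function $d$ on $[h_0,h_1]$. Choose points $h_0=a_0<\dots<a_L=h_1$, including the jumps of $d$, with local spacing $(1+o(1))\delta d$. Layer $j$ has power $\pi_j=I(a_{j-1})-I(a_j)=O(\delta)$.

If $\pi_j>0$, the interval $[a_{j-1},a_j]$ contains points where $w=\bar w$, and we let $t_j$ be such a point nearest to the midpoint. Otherwise $t_j$ is the midpoint. Put

$$r_0=\sqrt{\Lambda+3},\qquad q_j(t)=1+tI(a_j)+\delta^{9/4},\qquad 
\theta_j=\frac{\big((\sqrt{t_j\pi_j}-r_0/\sqrt n)^+\big)^2}{q_j(t_j)}.$$

Call layer $j$ *active* if $\theta_j>0$ and $\pi_j>\delta^3/\sqrt\Lambda$. Build a tree of depth $L$ in which each node of depth $j-1$ has $\ell_j$ children. Here $\ell_j=1$ for inactive layers, and otherwise

$$\ell_j=\big\lceil\chi(1+\theta_j)^{n-L}\big\rceil,\qquad \chi=\epsilon/(8L^2).$$

Label each nonroot node with a unit vector, drawn uniformly and conditionally independently from the orthogonal complement of its ancestors' labels. A path with labels $\mathbf e_1,\dots,\mathbf e_L$ has the codeword $\sum_j\sqrt{n\pi_j}\,\mathbf e_j$.

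A user lowers its gain to the largest $t_k\le h$ by adding noise, and decodes layers $1,\dots,k$ in order. At an active layer $j$, it projects out $\mathbf e_1,\dots,\mathbf e_{j-1}$. A child *passes* if the energy along its label is at least $\theta_j$ times the remaining energy. Decoding succeeds if, along the true path, the true children pass and no others do.

**The true child.** The energy along $\mathbf e_j$ is $|\sqrt{t_kn\pi_j}+z_j|^2$, where $z_j\sim\mathcal{CN}(0,1)$. The remaining energy is at most $\|\sqrt{t_k}\sum_{i>j}\sqrt{n\pi_i}\,\mathbf e_i+\mathbf z\|^2$. By Gaussian and chi-square tail bounds, this is at most $nq_j(t_k)$ for all $j$, except with probability $2Le^{-cn\delta^{9/2}}=o(\epsilon)$.

The function $q_j$ is nondecreasing, and $\sqrt{t/q_j(t)}$ has derivative at least $c$ on $[h_0,h_1]$. So, outside the exceptional event, the true child passes whenever

$$\operatorname{Re}z_j\ge-r_0-c(t_k-t_j)\sqrt{n\pi_j}.$$

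For an active layer, $\sqrt{n\pi_j}>\Lambda^{1/4}/\delta$. Hence $c(t_k-t_j)\sqrt{n\pi_j}\ge(k-j-1)^+$ once $\Lambda$ is large. The probability that some true child fails is therefore at most

$$o(\epsilon)+\tfrac12\sum_{j\le k}e^{-(r_0+(k-j-1)^+)^2}\le\epsilon/4.$$

This holds for every codebook and every message.

**The other children.** A wrong label is uniform on the unit sphere of a space of dimension $n-j+1$, so it passes with probability $(1+\theta_j)^{-(n-j)}$. Averaged over codebooks, the probability that some wrong child passes is at most $L\chi$.

Call a leaf *good* if, in the codebook drawn, this probability is at most $\epsilon/4$ for every $k$. By Markov's inequality, some codebook has at least half of its leaves good.

Call an inner node good if at least a fraction $1/(4L)$ of its children are good. By induction, at most a fraction $i/(4L)$ of the leaves below a bad node of height $i$ are good. Thus the root is good. We can therefore keep a subtree with only good leaves, whose branching number at layer $j$ is a power of two and is at least $\ell_j/(8L)$. This subtree is an $(n,\epsilon)$ code.

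**The rate.** Since $L(\Lambda+\log n)=o(n\delta^2)$, this code has

$$R_w\ge\sum_{j\text{ active}}w(t_j)\log(1+\theta_j)-o(\delta^2).$$

Let $g(p,t)=\bar w(t)\,t/(1+pt)$. Expanding $\theta_j$ and using (2) gives

$$R_w\ge\sum_j\left[\int_{a_{j-1}}^{a_j}g(I(h),t_j)\rho(h)\,\mathrm dh-2\delta^{5/2}f(t_j)t_j^{3/2}\sqrt{\pi_j}\right]-o(\delta^2).$$

Inactive layers may be included in this sum, because each has $\pi_j=o(\delta^3)$.

Now $C_w=\int g(I(h),h)\rho\,\mathrm dh$, and by (2),

$$\partial_tg(p,t)=\frac{f(t)t^2\,(I(t)-p)}{(1+pt)^2}.$$

It follows that the $j$th integral falls short of its share of $C_w$ by $fh^2\rho^2(\delta d)^3/(24\sigma^2)+o(\delta^3)$. This also holds when $t_j$ is not the midpoint, since $\rho$ then vanishes at the midpoint. The only exceptions are the boundedly many intervals containing a jump of $\rho$, and each of those loses $O(\delta^3)$. Hence

$$\frac{C_w-R_w}{\delta^2}\le\int_{h_0}^{h_1}f\left[\frac{h^2\rho^2d^2}{24\sigma^2}+2h^{3/2}\sqrt{\frac\rho d}\right]\mathrm dh+o(1).$$

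Where $\rho>0$, the integrand is smallest at $d^{5/2}=12\sigma^2h^{-1/2}\rho^{-3/2}$, and its minimum integrates to $\kappa_w$. Truncating this $d$ and approximating it by step functions completes the proof. ■

In the example of Section III, the optimal spacing corresponds to about $0.91(n/\Lambda)^{1/5}$ layers. For $n=10^4$ and $\epsilon=10^{-3}$, this asymptotic rule suggests four.

## V. Converse

### A. The gap as an integral of deficits

Write $X=\mathbf x(W)$. We realize all gains together through $Y_h=hX+B_h$, where $B$ is a Brownian motion with $B_h\sim\mathcal{CN}(0,h\mathbf I_n)$. The observation $Y_h$ is equivalent to the output at gain $h$, and it is sufficient for the path up to $h$.

For a function $V$ of $W$, let $i(h|V)$ be the mutual information between $W$ and $Y_h$ given $V$, and let

$$\hat X_h^V=\mathbb E[X|Y_h,V],\qquad m(h|V)=\|X-\hat X^V_h\|_2^2.$$

The I-MMSE relation [13] states that $\partial_hi(h|V)=m(h|V)$. If the power is $P'$, linear estimation gives $m(h|V)\le nP'/(1+hP')<n/h$.

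For $p\ge0$, define the *deficit* and an associated process by

$$D_p(h|V)=i(h|V)-n\log(1+hp)-h(1+hp)m(h|V)+nhp,$$

$$S_h^V=(1+hp)\hat X_h^V-pY_h.$$

We omit $V$ when it is constant. Let $\psi(t)=e^{-t}-1+t\ge0$. The next two lemmas hold for any distribution of $W$.

**Lemma 1** *The process $S^V$ is a martingale, and:*

*(a) $\partial_hD_p(h|V)=\frac h{1+hp}\,\partial_h\|S^V_h\|_2^2\ge0$;*

*(b) $D_p(h|V)\ge n\psi\big(i(h|V)/n-\log(1+hp)\big)$;*

*(c) $\|S_h^V-\mathbb E[S_h^V|W]\|_2^2\le12(1/h+p)D_p(h|V)$;*

*(d) $D_{p'}(h|V)\le2(1+hp)D_p(h|V)+2nh^2(p-p')^2$ for every $p'\ge0$.*

*Proof:* Given $V$ and the path up to $h$, the conditional means of $\hat X^V_{h'}$ and $Y_{h'}$, for $h'>h$, are $\hat X_h^V$ and $Y_h+(h'-h)\hat X_h^V$. This gives the martingale property. Expanding the square gives

$$\|S_h^V\|_2^2=\|X\|_2^2-(1+hp)^2m(h|V)+np^2h,$$

and (a) follows by differentiation. Since $D_p(0|V)=0$, every deficit is nonnegative.

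For (b), put $q=1-hm/n\in(0,1]$, so that $D_p/n=i/n-\log(1+hp)+(1+hp)q-1$. Nonnegativity at $1+hp=1/q$ gives $q\ge e^{-i/n}$, which is Stam's inequality. Substituting this bound proves (b).

For (c), let $a=\|S^V_h-S^V_{h/2}\|_2^2$. By (a), $a\le(2/h+p)D_p(h|V)$. Given $W$, the increment $Y_h-Y_{h/2}$ is an independent copy of $Y_{h/2}$. Let $S'$ be $S^V_{h/2}$ computed from that copy. By symmetry, $\|S_h^V-S'\|_2^2=a$, and so

$$\|S^V_{h/2}-\mathbb E[S^V_{h/2}|W]\|_2^2=\tfrac12\|S^V_{h/2}-S'\|_2^2\le2a.$$

Thus $S_h^V$ lies within $(1+\sqrt2)\sqrt a$ of a function of $W$, which proves (c).

For (d), the martingales for $p'$ and $p$ differ by $(p'-p)(h\hat X_h^V-Y_h)$. The last factor is a martingale with second moment at most $nh$. Apply $\|\mathbf a+\mathbf b\|^2\le2\|\mathbf a\|^2+2\|\mathbf b\|^2$ to the increments and integrate (a). ■

**Lemma 2** *If $V$ can be decoded at gain $t$ with error probability at most $1/2$ for every message, then $H(V|Y_{te^s})\le5/s$ for $0<s\le1$.*

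*Proof:* Let $h\ge t$, $H(h)=H(V|Y_h)$ and $a=-\log\Pr(V|Y_h)$. For a fixed message, the gradient of $a$ with respect to the noise $\mathbf z$ is $2\sqrt h(\hat X_h-\hat X_h^V)$. The Gaussian Poincaré inequality bounds a variance under $\mathcal{CN}(0,\mathbf I_n)$ by half the mean squared gradient. Hence

$$\mathbb E\operatorname{Var}(a|W)\le2h\big(m(h)-m(h|V)\big)=-2hH'(h).$$

The event of correct decoding contributes at most $\max_q(-q\log q)<1/2$ to $\mathbb E[a]$. By Cauchy–Schwarz, applied for each message, the error event contributes at most $H/2+\sqrt{-hH'}$. Therefore $((H-1)^+)^2\le-4hH'$. Integrating in $\log h$ gives $H(te^s)\le1+4/s$. ■

Next we modify the weight at small gains. Put $\hat f=f$ on $[h_0,\infty)$, and

$$\hat f(h)=\frac{f(h_0)h_0^2}{\max(h,h_-)^2}\quad\text{for }h<h_0.$$

Let $\hat w(h)=\int_h^\infty\hat f$. On $[h_-,h_0]$, this function follows the tangent to $\Omega$ at $1/h_0$. Fix $h_-\in(0,h_0)$ so small that $\hat w(h_-)\ge\sup w$. Then $\hat w\ge w$ everywhere. Moreover, $\hat w-\hat fh\sigma$ is zero on $[h_-,\infty)$ and nonnegative below $h_-$.

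From now on, $u=\log h$, and functions of $h$ are also regarded as functions of $u$. The function $\varphi(u)=h\hat f(h)$ is integrable, and $\log\varphi$ is Lipschitz on $\mathbb R$. Define

$$D(u)=D_{I(h)}(h),\qquad \Delta=\int\varphi\,(D-K)\,\mathrm du.$$

**Lemma 3** *There is a concave nondecreasing function $\Gamma$ with $\Gamma(\mathscr P)=0$ such that every code of power $P'$ satisfies*

$$R_w\le C_w+\Gamma(P')-\Delta/n.$$

*Proof:* Let

$$R^*(h)=\int_0^h\frac{s\rho(s)}{\sigma(s)}\,\mathrm ds,\qquad y(h)=\frac{i(h)}n-\log\sigma(h)-R^*(h).$$

Then $\partial_hy=m/n-I/\sigma$, and

$$D/n=R^*+y-\sigma\,\partial_uy. \tag{5}$$

Integrating by parts,

$$\frac\Delta n=C_w-\int\hat w\,\mathrm dR+\int_0^{h_-}(\hat w-\hat fh\sigma)\,\partial_hy\,\mathrm dh.$$

The lemma follows with

$$\Gamma(P')=\int_0^{h_-}(\hat w-\hat fh\sigma)\left[\frac{P'}{1+hP'}-\frac{\mathscr P}{1+h\mathscr P}\right]\mathrm dh.\qquad■$$

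It remains to bound $\Delta$ from below. No power constraint is used in the rest of the argument.

### B. A delayed schedule

Let $r=Q^{-1}(\epsilon)/\sqrt2$. Then $r\to\infty$ and $r^2=(1+o(1))n\delta^5$. By the Neyman–Pearson lemma, a shift of norm at most $r$ in the mean of $\mathbf y$ raises an error probability of $\epsilon$ to at most $1/2$.

Tile the $u$-axis by intervals of length $\delta^{3/2}$. Repeatedly bisect every interval $J=[a,a+|J|)$ for which

$$|J|^2\big(K(a+|J|)-K(a-|J|)\big)>r^2. \tag{6}$$

This stops after finitely many bisections. Call the resulting intervals *cells*.

Cut each cell into $\lceil r^{2/3}\rceil$ equal *pieces*. For $u$ in a piece $[v,v+s)$, let $V_u$ be the prefix of $W$ scheduled at $v-s$, and let $\tilde K(u)=K(v-s)$. Define

$$U(u)=D_{I(h)}(h|V_u),\qquad \xi(u)=\frac{i(h|V_u)}n-\log\sigma(h),$$

$$e(u)=K(u)-\tilde K(u)+H(V_u|Y_h)+h\sigma\big(m(h)-m(h|V_u)\big)\ge0.$$

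The chain rule and Lemma 1(b) give

$$D-K=U-e,\qquad U\ge n\psi(\xi). \tag{7}$$

On a piece, $h(m(h)-m(h|V_u))=-\partial_uH(V_u|Y_h)$. By Lemma 2, the last two terms of $e$ therefore integrate to at most $c/s$ over the piece. Since a cell $J$ violates (6), the integral of $K-\tilde K$ over $J$ is at most $2sr^2/|J|^2$. Thus

$$\int_Je\,\mathrm du\le c\,r^{4/3}/|J|. \tag{8}$$

This bound uses only error probability $1/2$, and it holds for any distribution of $W$.

### C. Moving the codewords

Fix $\eta\in(0,1/2]$ and a continuously differentiable function $\beta:\mathbb R\to[0,1]$ that equals $1$ on $[-1+\eta,1-\eta]$ and vanishes outside $(-1,1)$. For a *window* $[u_0-\omega,u_0+\omega]$, put $b(u)=\beta((u-u_0)/\omega)^2$ and

$$T=\int bU\,\mathrm du,\qquad \mu=\int b^2\,\mathrm dK,\qquad E=\sum_J\frac{r^{4/3}}{|J|},$$

where the sum is over the cells that meet the window. Let $\sigma_0$ be the value of $\sigma$ at $u_0$. The following lemma is the central step.

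**Lemma 4** *There is a constant $c_\eta$ such that, if $\omega\le1/c_\eta$ and*

$$\mu\ge c_\eta\tau,\qquad\text{where }\ \tau=\frac{T+E}\omega+n\omega^2, \tag{9}$$

*then*

$$T+c_\eta E\ge2(1-\eta)^3r\sqrt{\sigma_0\mu}+\left(n\int b\,\psi(\xi)\,\mathrm du-c_\eta\omega r\sqrt n\right)^+. \tag{10}$$

*Proof:* Multiply the codewords by $e^{u_0/2}$, the gains by $e^{-u_0}$, and $I$ by $e^{u_0}$. This preserves all quantities in the statement, so we may assume $u_0=0$. Since $hI$ and $h^2\rho$ are bounded on $(0,\infty)$, the rescaled $I$ and $\rho$ are bounded on the window, uniformly in $u_0$. We use the martingales $S$ with the fixed parameter $p=\sigma_0-1$, which differs from $I(h)$ by $O(\omega)$. In this proof, constants may depend on $\eta$, and primes on functions denote $\partial_u$.

Call a codebook a *neighbor* if each of its codewords is within $re^{-\omega/2}$ of the original one. For a neighbor, the original decoders have error probability at most $1/2$ at all gains up to $e^\omega$. Keeping the same cells and prefixes, the proof of (8) shows that its function $e$ integrates to at most $cE$ over the window.

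Consider the following smooth function of the codebook:

$$\Phi=\int b\,(D-K)\,\mathrm du.$$

By (7), the original codebook has $\Phi\le T$. In Steps 1–3, we fix any neighbor with $\Phi\le T$. The numbers $T,E,\mu,\tau$ keep their original values, and all other quantities refer to this neighbor. In particular,

$$\int bU\,\mathrm du\le T+cE. \tag{11}$$

**Step 1: the gradient.** Move the codewords in a direction $\mathbf a(W)$. Differentiating the output entropy shows that $i(h|V)$ changes at the rate

$$2h\operatorname{Re}\mathbb E\big\langle X-\hat X_h^V,\ \mathbf a(W)\big\rangle. \tag{12}$$

Up to terms that do not depend on the codebook, $D=i-\sigma i'$, and so $\Phi=\int(b+(b\sigma)')\,i\,\mathrm du$. Put $\zeta=hb$. Since $\sigma'=\sigma-1-h^2\rho$, the rate of change of $\Phi$ is $2\operatorname{Re}\mathbb E\langle G,\mathbf a\rangle$, where

$$G=\int(\sigma\zeta'-bh^3\rho)\,\mathbb E[X-\hat X_h|W]\,\mathrm du.$$

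We have $(1+hp)\mathbb E[X-\hat X_h|W]=X-\mathbb E[S_h|W]$, $\int\zeta'\,\mathrm du=0$, and $m(h)\le cn$. Hence

$$\left\|G+\int\zeta'\,\mathbb E[S_h|W]\,\mathrm du\right\|_2^2\le cn\omega^2. \tag{13}$$

**Step 2: comparison with a martingale.** Let $\mathcal A$ be a set of messages of probability at least $\eta$, let $A$ be its indicator, and put

$$\Theta=-\int\zeta'S_h^A\,\mathrm du.$$

Since conditional expectation is an orthogonal projection,

$$\|S_h^A-\mathbb E[S_h|W]\|_2\le\|S_h^A-S_h\|_2+\|S_h-S_h^{V_u}\|_2+\|S_h^{V_u}-\mathbb E[S_h^{V_u}|W]\|_2.$$

The squares of the three terms are at most $c(m(h)-m(h|A))$, $c\,e(u)$ and $c(U(u)+n\omega^2)$, respectively. The last bound uses Lemma 1(c) and (d).

By the I-MMSE relation, $\int(m(h)-m(h|A))\,\mathrm dh\le\log2$. Also, $|\zeta'|\le c\sqrt b/\omega$. Cauchy–Schwarz, (11) and (13) now give

$$\|G-\Theta\|_2^2\le c\tau. \tag{14}$$

**Step 3: the size of the martingale.** Use a superscript $\mathcal A$ for quantities conditioned on $\mathcal A$. Orthogonality of martingale increments and Lemma 1(a) give

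$$\mathbb E\big[\|\Theta\|^2\,\big|\,\mathcal A\big]=\int\zeta^2\,\frac{1+hp}h\,\mathrm dD_p^{\mathcal A}\ \ge\ (1-c\omega)\,\sigma_0\int b^2\,\mathrm dD_p^{\mathcal A}. \tag{15}$$

We have $|H(V_u|\mathcal A)-\tilde K|\le\log(1/\eta)$. The chain rule and the conditional version of (8) therefore give

$$\int b\,|D_p^{\mathcal A}-K|\,\mathrm du\le\int b\,D_p^{\mathcal A}(h|V_u)\,\mathrm du+cE.$$

Since deficits are nonnegative,

$$\eta D_p^{\mathcal A}(h|V_u)\le D_p(h|V_u,A)\le D_p(h|V_u)+h(1+hp)\big(m(h|V_u)-m(h|V_u,A)\big).$$

The last term integrates to at most $c$ on each piece, and at most $cE$ pieces meet the window. With Lemma 1(d) and (11), we obtain $\int b|D_p^{\mathcal A}-K|\,\mathrm du\le c\omega\tau$. As $|(b^2)'|\le cb/\omega$, integration by parts yields

$$\int b^2\,\mathrm dD_p^{\mathcal A}\ge\mu-c\tau.$$

Combine this with (14), (15) and (9). If $c_\eta$ is large enough, then for every such $\mathcal A$,

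$$\mathbb E\big[\|G\|^2\,\big|\,\mathcal A\big]\ge(1-\eta)^2\sigma_0\mu.$$

In particular, the event $\|G\|<(1-\eta)\sqrt{\sigma_0\mu}$ has probability less than $\eta$. Consequently,

$$2\,\mathbb E\|G\|>\lambda_0:=2(1-\eta)^2\sqrt{\sigma_0\mu}. \tag{16}$$

**Step 4: descent.** As in Ekeland's variational principle, minimize over all neighbors the sum of $\Phi$ and $\lambda_0$ times the largest displacement of a codeword. A minimizer exists and has $\Phi\le T$, so (16) applies to it.

If its largest displacement were less than $re^{-\omega/2}$, a small move along $-G/\|G\|$ (with no move where $G=0$) would lower the objective. Hence the minimizer satisfies

$$\Phi\le T-\lambda_0re^{-\omega/2}.$$

On the other hand, (7) gives $\Phi\ge n\int b\,\psi(\xi^\circ)\,\mathrm du-cE$, where $\xi^\circ$ is the function $\xi$ of the minimizer. By (12), $\xi^\circ$ differs from the original $\xi$ by at most $cr/\sqrt n$. Both are at least $-\log\sup\sigma$, and $\psi$ is nonnegative and Lipschitz on that range. This proves (10). ■

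### D. Summing over windows

We apply Lemma 4 at two scales. The first application shows that the remainder $e$ is negligible. Let $\varphi_J$ be the supremum of $\varphi$ on the cell $J$, and let

$$\mathcal E=\sum_J\varphi_J\,\frac{r^{4/3}}{|J|}<\infty.$$

By (7) and (8),

$$\Delta\le\int\varphi U\,\mathrm du\le\Delta+c\,\mathcal E. \tag{17}$$

**Lemma 5** *For small $\epsilon$ and $\delta$, we have $\mathcal E\le c\,r^{-2/3}(n\delta^2+\Delta^+)$.*

*Proof:* Cells of length $\delta^{3/2}$ contribute at most $cr^{4/3}\delta^{-3}\le cr^{-2/3}n\delta^2$.

To each shorter cell $J$, attach the concentric window with $\omega=8|J|$ and $\eta=1/2$. The parent of $J$ satisfies (6), so $\mu>r^2/(4|J|^2)$. In particular, $n\omega^2\le c\delta\mu$. If (9) fails, then $T+E\ge c\omega\mu$. If it holds, then (10) gives $T+E\ge cr\sqrt\mu$. In both cases,

$$r^2/|J|\le c(T+E). \tag{18}$$

Go through the short cells in order of increasing length, keeping a cell if its window is disjoint from those already kept. Charge each discarded cell to a kept cell, no longer than itself, whose window meets its own. A kept cell is charged by at most $33$ cells of each dyadic length. Hence the kept cells account for a fixed fraction of $\sum\varphi_J/|J|$ over all short cells.

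A cell meets at most two kept windows, because every such window strictly contains a cell. Sum (18) over the kept cells with weights $\varphi_J$, and use (17). This gives

$$\mathcal E\le cr^{-2/3}(n\delta^2+\Delta^++\mathcal E).$$

Since $r\to\infty$, the lemma follows. ■

**Theorem 3** *Uniformly over all $(n,\epsilon)$ codes, of any power $P'$,*

$$R_w\le C_w+\Gamma(P')-(\kappa_w-o(1))\delta^2.$$

*Proof:* By Lemma 3, we must show that $\Delta\ge(\kappa_w-o(1))n\delta^2$ along any sequence of codes. We may assume that $\Delta^+=O(n\delta^2)$. Lemma 5 and (17) then give

$$\mathcal E=o(n\delta^2),\qquad \int\varphi U\,\mathrm du=\Delta+o(n\delta^2)=O(n\delta^2). \tag{19}$$

Fix an interval $\mathcal I\subset[\log h_0,\log h_1]$. Let $\varrho$ and $\sigma_*$ be the infima on $\mathcal I$ of $\partial_uR^*=h^2\rho/\sigma$ and of $\sigma$. We claim that

$$\liminf\frac1{n\delta^2}\int_{\mathcal I}U\,\mathrm du\ \ge\ \frac5{24}\big(12\varrho\sqrt{\sigma_*}\big)^{4/5}\,|\mathcal I|. \tag{20}$$

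Multiplying (20) by $\inf_{\mathcal I}\varphi$ and summing over finer and finer partitions gives the integral $\kappa_w$ of (3). So the claim proves the theorem. In proving it, we may assume $\varrho>0$.

**Step 1: the schedule and $\xi$.** Let $\xi_0=y+R^*-R$. By the chain rule, (5) and (7),

$$0\le\xi-\xi_0\le e/n,\qquad \sigma\,\partial_uy=\xi_0-(U-e)/n.$$

By (7) and (19), $\int_{\mathcal I}\psi(\xi)\,\mathrm du=O(\delta^2)$. Since $|\xi|\le c(\sqrt{\psi(\xi)}+\psi(\xi))$, it follows that

$$\int_{\mathcal I}\big(|\xi_0|+|\partial_uy|\big)\,\mathrm du=O(\delta). \tag{21}$$

**Step 2: windows of length comparable to $\delta$.** Fix $\eta\in(0,1/2]$ and $\theta>0$. Take $\omega=\theta\delta/(2-2\eta)$, so that $b=1$ on an interval of length $\theta\delta$. Tile the line with such windows, and keep the $O(1/\delta)$ windows contained in $\mathcal I$. By (19), their values of $T$ sum to $O(n\delta^2)$, and their values of $E$ sum to $o(n\delta^2)$.

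The windows that violate (9) have $\sum\mu=O(n\delta)$. By Cauchy–Schwarz, they have $\sum r\sqrt\mu=O(r\sqrt n)=o(n\delta^2)$.

Apply (10) to the other windows, and apply $U\ge n\psi(\xi)$ to the remaining part of $\int_{\mathcal I}U\,\mathrm du$. The result is

$$\int_{\mathcal I}U\,\mathrm du\ge n\int_{\mathcal I}\psi(\xi)\,\mathrm du+2(1-\eta)^3r\sum_{\text{windows}}\sqrt{\sigma_*\mu}-o(n\delta^2).$$

Now average over the offset of the tiling. With

$$j(u)=\frac{R(u+\theta\delta)-R(u)}\delta,\qquad \alpha=2(1-\eta)^5\sqrt{\sigma_*},$$

we obtain

$$\frac1{n\delta^2}\int_{\mathcal I}U\,\mathrm du\ \ge\ \int_{\mathcal I'}\left[\frac{\psi(\xi)}{\delta^2}+\frac{\alpha\sqrt j}\theta\right]\mathrm du-o(1), \tag{22}$$

where $\mathcal I'$ is $\mathcal I$ shortened by $2\omega$ at each end.

**Step 3: the optimal balance.** We bound (22) by a telescoping argument of Modica–Mortola type. Put

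$$\lambda=\min_{s>0}\left(\frac{s^2}{24}+\frac{\alpha\varrho}{\sqrt s}\right)=\frac5{24}(6\alpha\varrho)^{4/5},\qquad 
\Psi(t)=\int_{-\infty}^t\left(\lambda-\frac{s^2}2\right)^+\mathrm ds.$$

The function $\Psi$ is bounded and nondecreasing, and both $\Psi$ and $\Psi'$ are Lipschitz. For all $t$ and all $s\ge0$,

$$\Psi(t)-\Psi(t-s)\le\alpha\varrho\sqrt s. \tag{23}$$

Indeed, for $s\le2\sqrt{2\lambda}$ the left side is at most $\lambda s-s^3/24$, and its supremum over $t$ does not grow for larger $s$.

Let $Z=\xi_0/\delta$ and $v(u)=|y(u+\theta\delta)-y(u)|/\delta$. By (21), $\int_{\mathcal I'}v\,\mathrm du=O(\delta)$. The definition of $\xi_0$ gives

$$Z(u+\theta\delta)\ge Z(u)+\varrho\theta-j(u)-v(u).$$

By (23), with $c$ independent of $\theta$,

$$\Psi(Z(u+\theta\delta))-\Psi(Z(u))\ge\varrho\theta\,\Psi'(Z(u))-c\theta^2-\alpha\varrho\sqrt{j(u)}-cv(u).$$

The left side integrates to $O(\delta)$, because $\Psi$ is bounded. Also, $\int_{\mathcal I}|Z-\xi/\delta|\,\mathrm du=o(1)$. Hence

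$$\int_{\mathcal I'}\frac{\alpha\sqrt j}\theta\,\mathrm du\ge\int_{\mathcal I'}\Psi'(\xi/\delta)\,\mathrm du-c\theta-o(1).$$

Finally, $\psi(t)/\delta^2+\Psi'(t/\delta)\ge\lambda-o(1)$ uniformly in $t$. This follows from Taylor's formula for $|t|\le\delta\sqrt{2\lambda}$, and elsewhere from the monotonicity of $\psi$ on each half-line.

So the right side of (22) is at least $\lambda|\mathcal I|-c\theta-o(1)$. Letting $\theta$ and $\eta$ tend to zero proves (20). ■

**Corollary 2** *Codes of power at most $\mathscr P$ with $R_w\ge C_w-O(\delta^2)$ have at least $c/\delta$ distinct rates in their schedules. Thus the number of layers in Theorem 2 is of the smallest possible order.*

*Proof:* By Lemma 3, $\Delta^+=O(n\delta^2)$, so (21) holds. Choose $\mathcal I$ with $\varrho>0$. Suppose the schedule takes $L$ values, and put $s=|\mathcal I|/(2L)$. For a set of $u$ of measure at least $|\mathcal I|/2$, the interval $[u,u+s]$ lies in $\mathcal I$ and $R$ is constant on it. For those $u$,

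$$\xi_0(u+s)-\xi_0(u)\ge\varrho s-|y(u+s)-y(u)|.$$

Integrating and using (21) gives $s=O(\delta)$. ■

## VI. Extension to MISO

Suppose the transmitter has $M$ antennas and sends $\mathbf X\in\mathbb C^{M\times n}$, with mean energy at most $n\mathscr P$. User $k$ observes $\mathbf h_k\mathbf X+\mathbf z_k$, where the row vectors $\mathbf h_k$ have independent $\mathcal{CN}(0,1)$ entries. This channel is not degraded.

We allow the schedule to be any measurable function of the vector $\mathbf h$. The error probability must be at most $\epsilon$ for every $\mathbf h$ and every message. Put $R_{ave}=\mathbb E[R(\mathbf h_1)]$ and $R_{mul}=\mathbb E[\min_kR(\mathbf h_k)]$. Let

$$\bar F(h)=e^{-Mh}\sum_{k=0}^{M-1}\frac{(Mh)^k}{k!}$$

be the tail function of $\|\mathbf h\|^2/M$.

**Theorem 4** *For all fixed $M$, $N$ and $\gamma\ge0$, the supremum of $R_{ave}+\gamma R_{mul}$ over $(n,\epsilon)$ codes is*

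$$C_w-(\kappa_w+o(1))\,\delta^2,\qquad\text{where }\ w=\bar F+\gamma\bar F^N.$$

*Proof:* Write $\mathbf h=\sqrt{Mh}\,\mathbf v$. The unit vector $\mathbf v$ is uniform and independent of $h$.

**Converse.** For each $\mathbf v$, the codewords $\sqrt M\,\mathbf v\mathbf X$ form a single-antenna $(n,\epsilon)$ code. Its power $P(\mathbf v)$ satisfies $\mathbb E[P(\mathbf v)]\le\mathscr P$.

Bound $R_{mul}$ from above by the expected rate of the user with the smallest channel norm. That user's direction is also uniform and independent of its norm. Apply Theorem 3 along each direction, after replacing the schedule by its running maximum. This gives

$$R_{ave}+\gamma R_{mul}\le C_w+\mathbb E[\Gamma(P(\mathbf v))]-(\kappa_w-o(1))\delta^2.$$

By Jensen's inequality, the middle term is at most $\Gamma(\mathscr P)=0$.

**Achievability.** Repeat the construction of Theorem 2 with matrix labels. Each label $\mathbf F_j\in\mathbb C^{M\times n}$ is drawn uniformly among the matrices whose rows are orthonormal and orthogonal to all rows of its ancestors. The codeword is $\sum_j\sqrt{n\pi_j/M}\,\mathbf F_j$.

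A user with direction $\mathbf v$ sees a single-antenna code with labels $\mathbf v\mathbf F_j$. At each layer, it projects out all rows of the ancestors. The analysis of the true child is unchanged. A wrong label is uniform on a unit sphere in dimension $n-(j-1)M$, so we replace the exponent $n-L$ in $\ell_j$ by $n-LM$.

To serve all directions at once, take an $(\epsilon/n)$-net of the unit sphere of $\mathbb C^M$ with at most $(3n/\epsilon)^{2M}$ points, and divide $\chi$ by this number. The expurgation then gives error probability at most $\epsilon/2$ for every message, threshold and net point.

Every other user applies the decoder of the nearest net point. Its gain has been lowered to at most $h_1$, so the two output laws differ by $O(\epsilon/\sqrt n)$ in total variation. These changes cost $O(L(\Lambda+\log n)/n)=o(\delta^2)$ in rate. The schedule is a nondecreasing function of $h$ alone, so $R_{ave}+\gamma R_{mul}=R_w$. ■

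## VII. Conclusion

We have found how fast the best multicast code approaches the infinite-layer limit when every user is guaranteed the same reliability. The gap is asymptotic to $\kappa_w(\log(1/\epsilon)/n)^{2/5}$, for one or several transmit antennas. Reaching a small gap $g$ therefore takes a block length of about $(\kappa_w/g)^{5/2}\log(1/\epsilon)$, against order $g^{-2}\log(1/\epsilon)$ for a known channel. Orthogonal superposition with on the order of $(n/\log(1/\epsilon))^{1/5}$ layers is asymptotically optimal.

For a fixed small $\epsilon$, the order of the gap is determined, but the constant is determined only up to a factor that tends to $1$ as $\epsilon\to0$. Error probabilities averaged over the messages or over the fading lead to different problems, which are not settled here. The hard coverage constraint of [1] and receivers with several antennas in a MIMO link are also not treated.

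## References

[1] S. R. Mirghaderi, A. Bayesteh, and A. K. Khandani, "On the capacity of wireless multicast networks," arXiv preprint, May 2008.

[2] S. Shamai and A. Steiner, "A broadcast approach for a single-user slowly fading MIMO channel," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[3] M. Zamani and A. K. Khandani, "Maximum throughput in multiple-antenna systems," arXiv:1201.3128.

[4] A. Tajer, A. Steiner, and S. Shamai, "The broadcast approach in communication networks," arXiv:2101.07173.

[5] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[6] Y. Polyanskiy and S. Verdú, "Channel dispersion and moderate deviations limits for memoryless channels," in *Proc. Allerton Conf.*, 2010.

[7] W. Yang, G. Durisi, T. Koch, and Y. Polyanskiy, "Quasi-static multiple-antenna fading channels at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

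[8] S. L. Fong and V. Y. F. Tan, "A proof of the strong converse theorem for Gaussian broadcast channels via the Gaussian Poincaré inequality," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[9] J. Liu, R. van Handel, and S. Verdú, "Second-order converses via reverse hypercontractivity," arXiv:1812.10129.

[10] D. Tuninetti, P. Sheldon, B. Smida, and N. Devroye, "On second order rate regions for the static scalar Gaussian broadcast channel," arXiv:2209.15050.

[11] V. Y. F. Tan, "Second-order asymptotics for the scalar Gaussian broadcast channel," arXiv:2611.01583.

[12] A. Mahmood, "Weighted unequal error protection over a Rayleigh fading channel," arXiv:2602.24225.

[13] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[14] R. Bustin and S. Shamai, "MMSE of 'bad' codes," arXiv:1106.1017.

[15] R. Eldan, J. Lehec, and Y. Shenfeld, "Stability of the logarithmic Sobolev inequality via the Föllmer process," *Ann. Inst. H. Poincaré Probab. Statist.*, vol. 56, 2020.

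[16] J. Scarlett and V. Y. F. Tan, "Second-order asymptotics for the Gaussian MAC with degraded message sets," arXiv:1310.1197.
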